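\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{kneser}{Kneser Inequality Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{Kneser's Inequality in Degree Two for Special Aspherical Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a closed oriented aspherical manifold special if its fundamental group embeds in a right-angled Artin group. We prove that a map $M\to N$ of degree $d$ between special manifolds of even dimension forces $|\chi(M)|\ge w(d)\,|\chi(N)|$, where $w(d)$ is the distance from $d$ to the nearest multiple of $4$. In particular, Kneser's inequality for surfaces extends to maps of degree two between special manifolds of every even dimension. The proof studies intersection forms over a $2$-adic division ring.
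\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All manifolds in this paper are closed, connected and oriented. We are concerned with the following problem.

\begin{kneser}
Let $f\colon M\to N$ be a map of degree $d$ between aspherical manifolds of dimension $2m$. When is $|\chi(M)|\ge |d|\,|\chi(N)|$? For $d\ne0$, when is at least $|\chi(M)|\ge|\chi(N)|$?
\end{kneser}

\noindent
For surfaces the inequality always holds, by a theorem of H.~Kneser \cite{Kneser}. To our knowledge the question in higher dimensions goes back to A.~Edmonds and M.~Gromov, and its weaker form has been studied by C.~Neofytidis for geometric $4$-manifolds. For certain locally symmetric targets, the signatures of flat Hermitian bundles bound the degree by the topology of $M$; see Lusztig \cite{Lusztig} and Gromov \cite{Gromov}. No such bundle is known for a general target.

We work with \emph{special} manifolds, meaning aspherical manifolds whose fundamental groups embed in right-angled Artin groups. S.~Choi \cite{Choi} recently proved the Singer conjecture for them, so that $|\chi|$ is their middle $\ell^2$-Betti number. This does not by itself compare $\chi(M)$ with $\chi(N)$. The two numbers are dimensions over different groups, and homology of $M$ with coefficients pulled back from $N$ can disappear when one passes to the universal cover of $M$.

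Let $w(d)\in\{0,1,2\}$ denote the distance from $d$ to $4\Z$.

\begin{thm}\label{thm:intro}
Let $f\colon M\to N$ be a map of degree $d$ between $2m$-manifolds. If $M$ is special and $N$ has a special finite cover, then
\[
|\chi(M)|\ge w(d)\,|\chi(N)|.
\]
In particular, if $d\equiv2\pmod 4$, then $|\chi(M)|\ge2|\chi(N)|$.
\end{thm}

For special manifolds this settles the first question when $|d|\le2$, and the second when $4\nmid d$. Double covers show that the factor $2$ is sharp. The theorem is not a complete solution: we do not obtain the factor $|d|$ for $|d|\ge3$, and we obtain nothing when $4\mid d$.

Theorem \ref{thm:intro} comes from an inequality that makes no assumption on $M$. If $E$ is a division ring and $Q$ is a finitely generated torsion-free nilpotent group, then $E[Q]$ is a Noetherian domain. We write $E(Q)$ for its division ring of fractions.

\begin{thm}\label{thm:general}
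Let $f\colon M\to N$ be a map of degree $d$ between $2m$-manifolds, with $N$ special. For every homomorphism from $\pi_1M$ to a finitely generated torsion-free nilpotent group $Q$,
\[
\dim H^m(M;\F(Q))\ge w(d)\,|\chi(N)|.
\]
\end{thm}

Choi's vanishing argument works in characteristic two, where a map of even degree annihilates the fundamental class. Our main step is to lift his coefficients to characteristic zero, divide an intersection number by $2$, and only then reduce.

\subsection*{Outline}
Section \ref{sec:facts} collects examples and the known results that we use. Section \ref{sec:approach} introduces the invariant that links the two Euler characteristics. In Section \ref{sec:results} we state three propositions about it and deduce the theorems. The first two propositions, on lifting and changing coefficients, are proved in Section \ref{sec:lift}, and the third, a lower bound, in Section \ref{sec:lower}.

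\section{Basic Facts about Special Manifolds}\label{sec:facts}

Throughout, $m\ge1$. We replace each manifold by a homotopy equivalent finite simplicial complex \cite{West}.

\subsection{Some standard special manifolds}
A manifold carrying the structure of a special cube complex in the sense of Haglund and Wise \cite{HW} is special in our sense. Products of surfaces of positive genus are special, as are the real moment-angle manifolds of flag PL spheres (see \cite{Choi}). Many other aspherical manifolds have special finite covers, among them all those with cubulated word-hyperbolic fundamental group \cite{Agol}. A finite cover of a special manifold is special.

\subsection{Division rings}
Subgroups of right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. We use the following properties of such groups.

\begin{thm}[Jaikin-Zapirain \cite{JZ}]\label{thm:JZ}
Let $G$ be finitely generated and residually torsion-free nilpotent. There is a division ring $D_G$ that contains and is generated by $\F G$, with the following properties.
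\begin{enumerate}
\item It is Hughes-free: if $H\le G$ is finitely generated and $H/H_0\cong\Z$ is generated by the image of $t$, then the powers of $t$ are linearly independent over the division subring generated by $\F H_0$.
\item It is universal: the rank over $D_G$ of a matrix over $\F G$ is at least the rank of its image under any homomorphism to a division ring.
\item Given finitely many matrices over $\F G$, there is a torsion-free nilpotent quotient $Q$ of $G$ such that their ranks over $\F(Q)$ and over $D_G$ agree.
\end{enumerate}
\end{thm}

Property (1) determines $D_G$ \cite{Hughes}. Hence for $H\le G$ the division subring generated by $\F H$ is $D_H$. Also $g\mapsto g^{-1}$ extends to an involution $a\mapsto a^*$ of $D_G$ \cite[Lemma 4.1]{Choi}. Involutions are understood to reverse products.

\subsection{Recent results about special manifolds}

\begin{thm}[Choi {\cite[Theorem 3.5, Proposition 4.5 and its proof]{Choi}}]\label{thm:choi}
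Let $N$ be a special $2m$-manifold, let $\Gamma=\pi_1N$, and let $D=D_\Gamma$.
\begin{enumerate}
\item Multiplication $D\otimes_{\F\Gamma}D\to D$ is bijective, and $\Tor_j^{\F\Gamma}(D,D)=0$ for $j>0$.
\item $H^j(N;D\otimes_{\F}D)=0$ for $j<2m$, where $\Gamma$ acts diagonally.
\item $H^j(N;D)=0$ for $j\ne m$. Consequently $\dim H^m(N;D)=|\chi(N)|$.
\end{enumerate}
\end{thm}

\subsection{Intersection forms}
A \emph{coefficient ring} for a $2m$-manifold $M$ is a ring $R$ with involution, together with a homomorphism $\rho\colon\pi_1M\to R^\times$ such that $\rho(g)^*=\rho(g)^{-1}$. The group acts on $R$ by left multiplication, and $C^*(M;R)$ is a complex of finitely generated free right $R$-modules. The invariant pairing $a\otimes b\mapsto a^*b$, the cup product, and evaluation on $[M]$ define the intersection form
\[
\lambda_M\colon H^m(M;R)\times H^m(M;R)\to R .
\]
It is natural in $R$ and satisfies
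\[
\lambda_M(xa,yb)=a^*\lambda_M(x,y)b,\qquad \lambda_M(y,x)=(-1)^m\lambda_M(x,y)^*.
\]
Poincar\'e duality is a chain homotopy equivalence between $C^*(M;R)$ and the conjugate dual of $C^{2m-*}(M;R)$; see \cite[Chapter 2]{Wall}. Thus $\lambda_M$ is nonsingular when $R$ is a division ring.

By a \emph{valuation ring} we mean a local domain $R$ with a nonzero central nonunit $s$ such that every nonzero element is a unit times a power of $s$. Finitely generated modules over such a ring are direct sums of cyclic modules. If the coefficient ring is a valuation ring, duality and the universal coefficient theorem give two facts:
\begin{itemize}
\item[(D1)] $\lambda_M$ is unimodular on $H^m(M;R)/\text{torsion}$.
\item[(D2)] The torsion submodules of $H^m(M;R)$ and $H^{m+1}(M;R)$ have the same number of cyclic summands.
\end{itemize}

Finally, let $f\colon M\to N$ have degree $d$. For any $\pi_1N$-module $V$, duality converts $f_*$ into a transfer $f_!\colon H^j(M;V)\to H^j(N;V)$ with $f_!f^*=d$. For all $V$ at once it is induced by an equivariant chain map $C_*(\widetilde N)\to C_*(\widehat M)$, where $\widehat M$ is the pullback of the universal cover $\widetilde N$. For a coefficient ring pulled back from $N$ we have
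\begin{equation}\label{eq:proj}
\lambda_M(u,f^*x)=\lambda_N(f_!u,x),\qquad \lambda_M(f^*x,f^*y)=d\,\lambda_N(x,y).
\end{equation}

\section{Approach to the Kneser Inequality}\label{sec:approach}

We would like to compare the cohomology of $M$ with coefficients from $\pi_1N$ to its cohomology with coefficients from $\pi_1M$. The first coefficient system is a degeneration of the second. Betti numbers can jump upward under degeneration, so a lower bound at the degenerate point gives no information. The classes that appear in a jump, however, come in dual pairs, and one can discount them.

Call a submodule \emph{isotropic} if the form vanishes identically on it. For a coefficient division ring $E$ put
\[
\alpha(M;E)=\dim H^m(M;E)-2\max\{\dim I : I\subset H^m(M;E)\text{ isotropic}\}.
\]
Let $K$ be a coefficient division ring for $N$, and hence for $M$. Given $\pi_1M\to Q$ as in Theorem \ref{thm:general}, we make $K(Q)$ a coefficient ring for $M$ through $\pi_1M\to\pi_1N\times Q$, with $q^*=q^{-1}$ for $q\in Q$. We need a choice of $K$ for which
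\begin{enumerate}
\item $w(d)\,|\chi(N)|\le\alpha(M;K)$,
\item $\alpha(M;K)\le\alpha(M;K(Q))$,
\item $\alpha(M;K(Q))\le\dim H^m(M;\F(Q))$.
\end{enumerate}
The choice $K=D_{\pi_1N}$ cannot give (1) for even $d$, because in characteristic two the diagonal in the sum of two copies of a form is isotropic. We therefore take for $K$ a $2$-adic lift of this ring.

\subsubsection*{Notation}
Unless stated otherwise, $N$ is now a special $2m$-manifold, $\Gamma=\pi_1N$, $D=D_\Gamma$, and $f\colon M\to N$ is a map of degree $d$ from an arbitrary $2m$-manifold.

\section{Results}\label{sec:results}

The first proposition supplies the coefficients.

\begin{prop}\label{prop:lift}
There is a coefficient ring $\cO$ for $N$ that is $2$-adically complete, has no $2$-torsion, and satisfies $\cO/2\cO\cong D$ as coefficient rings.
\end{prop}

Completeness implies that every element outside $2\cO$ is a unit. So $\cO$ is a valuation ring with $s=2$, and $K=\cO[1/2]$ is a division ring. The other two propositions say that $K$ meets the requirements of Section \ref{sec:approach}.

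\begin{prop}\label{prop:upper}
For every homomorphism from $\pi_1M$ to a finitely generated torsion-free nilpotent group $Q$,
\[
\alpha(M;K)\le\alpha(M;K(Q))\le\dim H^m(M;\F(Q)).
\]
\end{prop}

\begin{prop}\label{prop:lower}
$\alpha(M;K)\ge w(d)\,|\chi(N)|$.
\end{prop}

Together these give Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:intro} using Theorem \ref{thm:general}]
Suppose first that $N$ is special, and let $G=\pi_1M$. Apply Theorem \ref{thm:JZ}(3) to the boundary matrices of the universal cover of $M$. This gives a torsion-free nilpotent quotient $Q$ of $G$ with
\[
\dim H^m(M;\F(Q))=\dim H^m(M;D_G).
\]
The right side equals $|\chi(M)|$ by Theorem \ref{thm:choi}(3), and the left side is at least $w(d)|\chi(N)|$.

In general, let $N'\to N$ be a special cover with $k$ sheets. The components $M_j$ of its pullback to $M$ are special, and they map to $N'$ with degrees $d_j$ whose sum is $d$. Since $w$ is subadditive,
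\[
k|\chi(M)|=\sum_j|\chi(M_j)|\ge\sum_jw(d_j)\,|\chi(N')|\ge w(d)\,k|\chi(N)|.\qedhere
\]
\end{proof}

\begin{cor}
If $N$ is special and $\chi(N)\ne0$, then every map to $N$ from a $2m$-manifold that fibers over the circle has degree divisible by $4$.
\end{cor}

\begin{proof}
Take $Q=\pi_1S^1$ in Theorem \ref{thm:general}. The infinite cyclic cover has finite-dimensional homology over $\F$, so the cohomology with coefficients in $\F(Q)$ vanishes.
\end{proof}

The rest of the paper proves the three propositions.

\section{The $2$-adic Lift and the Change of Coefficients}\label{sec:lift}

\subsection{Lifting the module}
Write $\Lambda_k=(\Z/2^k)\Gamma$. Let $P$ be a free resolution of the left $\Lambda_1$-module $D$. Since $\Hom_{\Lambda_1}(P,D)=\Hom_D(D\otimes_{\Lambda_1}P,D)$, Theorem \ref{thm:choi}(1) gives
\begin{equation}\label{eq:ext}
\Ext^j_{\Lambda_1}(D,D)=0\quad(j>0),\qquad \Hom_{\Lambda_1}(D,D)\cong D,
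\end{equation}
the last map being evaluation at $1$. We feed this into the usual obstruction theory for deformations of a module. A \emph{lift} of $D$ is a $2$-adically complete left $\Z\Gamma$-module $V$ without $2$-torsion, together with an isomorphism $V/2V\cong D$.

\begin{lemma}\label{lem:exist}
A lift of $D$ exists.
\end{lemma}

\begin{proof}
We construct $\Lambda_k$-modules $V_k$, free over $\Z/2^k$, with $V_1=D$ and $V_{k+1}/2^kV_{k+1}=V_k$. Their inverse limit is then a lift.

Let $P$ be a free $\Lambda_k$-resolution of $V_k$. Because $V_k$ is free over $\Z/2^k$, the complex $\bar P=P/2P$ is a free resolution of $D$. Lift the terms of $P$ to free $\Lambda_{k+1}$-modules and its differential to a linear map $\partial'$. Then $(\partial')^2=2^k\theta$ for a chain map $\theta\colon\bar P\to\bar P$ of degree $-2$. By \eqref{eq:ext} we can write $\theta=\partial h+h\partial$. As $2k\ge k+1$, the map $\partial'+2^kh$ has square zero.

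The resulting complex $P'$ has a finite filtration with quotients $\bar P$, so it resolves $V_{k+1}=H_0(P')$. Moreover
\[
\Tor_1^{\Z/2^{k+1}}(V_{k+1},\F)=H_1(\bar P)=0.
\]
Hence $V_{k+1}$ is free over $\Z/2^{k+1}$, and it reduces to $V_k$.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $V$ and $V'$ be lifts of $D$, and let $v\in V$ reduce to $1$. Then evaluation at $v$ is a bijection $\Hom_\Gamma(V,V')\to V'$.
\end{lemma}

\begin{proof}
Put $V_k=V/2^kV$ and $V'_k=V'/2^kV'$. Reducing a free resolution of $V_k$ modulo $2$ shows that $\Ext^j_{\Lambda_k}(V_k,D)=\Ext^j_{\Lambda_1}(D,D)$. The module $V'_k$ has a finite filtration with quotients $D$. By \eqref{eq:ext} and the five lemma, evaluation $\Hom_\Gamma(V_k,V'_k)\to V'_k$ is bijective. Now pass to the inverse limit.
\end{proof}

\subsection{Lifting the ring}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Choose $V$ and $v$ as above, and let $\cO$ be the ring of $\Gamma$-endomorphisms of $V$, written on the right. By Lemma \ref{lem:eval}, the map $a\mapsto va$ identifies $\cO$ additively with $V$. So $\cO$ is complete and has no $2$-torsion. By \eqref{eq:ext}, the $\Gamma$-endomorphisms of $D$ are its right multiplications, so $\cO/2\cO\cong D$ as rings. The rule $v\rho(g)=gv$ defines a homomorphism $\rho\colon\Gamma\to\cO^\times$ that lifts the inclusion $\Gamma\subset D$. Under our identification $\Gamma$ acts on $\cO$ by left multiplication.

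To construct the involution, let $V'$ be $\cO$ with the action $g\cdot x=x\rho(g)^{-1}$. Reduction modulo $2$ followed by $*$ makes $V'$ a lift of $D$. Let $\iota\colon\cO\to V'$ be the $\Gamma$-map with $\iota(1)=1$. For $b\in\cO$, the $\Gamma$-maps $x\mapsto\iota(xb)$ and $x\mapsto\iota(b)\iota(x)$ agree at $1$, so they are equal. Thus $\iota$ reverses products, and $\iota(\rho(g))=\rho(g)^{-1}$. Then $\iota^2$ is a $\Gamma$-endomorphism of $\cO$ fixing $1$, so it is the identity. Finally $\iota$ reduces to $*$, since $\Gamma$ generates $D$ as a division ring.
\end{proof}

\subsection{Specialization}
The next lemma is a version, for Poincar\'e complexes, of the classical specialization of forms over a discretely valued field; compare \cite{Springer}.

\begin{lemma}\label{lem:spec}
Let a coefficient ring $R$ for $M$ be a valuation ring, with $E=R[1/s]$ and $E_0=R/sR$. Then $\alpha(M;E_0)\le\alpha(M;E)$.
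\end{lemma}

\begin{proof}
Let $H=H^m(M;R)$, and let $t$ be the number of cyclic summands of its torsion submodule. There is an exact sequence
\[
0\to H/Hs\to H^m(M;E_0)\to\{x\in H^{m+1}(M;R): xs=0\}\to0 .
\]
By (D2) it gives $\dim H^m(M;E_0)=\dim H^m(M;E)+2t$.

Let $I\subset H^m(M;E)$ be isotropic of dimension $i$, and let $J$ be its preimage in $H$. Then $J$ contains the torsion submodule, and $J$ is a direct summand because $H/J$ is torsion-free. It is isotropic because $R\subset E$. Hence $J/Js$ is an isotropic subspace of $H^m(M;E_0)$ of dimension $i+t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
We prove the first inequality by induction on the Hirsch length of $Q$. If $Q\ne1$, choose a central element $z\ne1$ such that $Q'=Q/\langle z\rangle$ is torsion-free, and put $s=z-1$. The element $s$ is central in $K[Q]$, the quotient $K[Q]/(s)=K[Q']$ is a domain, and $\bigcap_k(s^k)=0$. The order of divisibility by $s$ is therefore a valuation, and it extends to $K(Q)$. Its valuation ring $R$ consists of the fractions $ab^{-1}$ with $b\notin(s)$, and $R/sR=K(Q')$. The involution preserves $R$, since $s^*=-z^{-1}s$. Lemma \ref{lem:spec} gives $\alpha(M;K(Q'))\le\alpha(M;K(Q))$, which completes the induction.

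For the second inequality it suffices to show that
\[
\dim H^m(M;K(Q))\le\dim H^m(M;D(Q))\le\dim H^m(M;\F(Q)).
\]
The three cochain complexes come from the same matrices over $\Z[\Gamma\times Q]$, so we need only compare ranks.

Since $\cO[Q]/(2)=D[Q]$ is a domain, divisibility by $2$ defines a valuation on $K[Q]$, and hence on $K(Q)$. Its residue division ring contains $D[Q]$, and therefore $D(Q)$. A square matrix over a local ring is invertible if its reduction is. So ranks over $K(Q)$ are at least the ranks over $D(Q)$.

The group $\Gamma\times Q$ is residually torsion-free nilpotent. Inside $D_{\Gamma\times Q}$ the subring $D$ commutes with $Q$. Applying Theorem \ref{thm:JZ}(1) along a central series of $Q$ with infinite cyclic factors shows that the elements of $Q$ are linearly independent over $D$. Thus $D_{\Gamma\times Q}=D(Q)$. By Theorem \ref{thm:JZ}(2), ranks over $D(Q)$ are at least the ranks over $\F(Q)$.
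\end{proof}

\section{Evaluation of $\alpha$ for a Map to a Special Manifold}\label{sec:lower}

\subsection{Self-intersections modulo two}
Call an element of $D$ a \emph{trace} if it has the form $b+b^*$.

\begin{thm}\label{thm:trace}
If $u\in H^m(M;D)$ and $\lambda_M(u,u)$ is a trace, then $f_!u=0$. In particular, if $x\in H^m(N;D)$ and $\lambda_N(x,x)$ is a trace, then $x=0$.
\end{thm}

The proof adapts Choi's cup-$i$ argument \cite[Proposition 4.4]{Choi} to the middle degree and to the transfer. The second assertion is analogous to the anisotropy theorem of Papadakis and Petrotou \cite{PP} for face rings of spheres in characteristic two.

\begin{proof}
Let $W=D\otimes_{\F}D$, and let $\tau$ interchange its factors. By duality, $H^{2m}(N;W)$ is the group of coinvariants of $W$. Theorem \ref{thm:choi}(1) identifies this group with $D$ through $a\otimes b\mapsto a^*b$. Under this identification $\tau$ becomes $*$, and $f_!(u\cup u)$ becomes $\lambda_M(u,u)$. The hypothesis therefore says that
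\begin{equation}\label{eq:hyp}
f_!(u\cup u)\in(1+\tau)H^{2m}(N;W).
\end{equation}

Let $S$ and $B$ be the kernel and image of $1+\tau$ on $W$. There are exact sequences of $\Gamma$-modules
\[
0\to S\to W\to B\to0,\qquad 0\to B\to S\xrightarrow{\ \phi\ }D\to0,
\]
where $\phi(a\otimes a)=a$. We claim that $H^q(N;S)=0$ for $q\le m$. For $q=0$ this follows from $H^0(N;W)=0$. Suppose it holds for some $q<m$. The second sequence and $H^{q-1}(N;D)=0$ give $H^q(N;B)=0$. The first sequence and $H^{q+1}(N;W)=0$ then give $H^{q+1}(N;S)=0$. This proves the claim, so it suffices to lift $f_!u$ to $H^m(N;S)$.

Order the vertices of $M$, and take chains modulo $2$. Steenrod's diagonals \cite{Steenrod} are equivariant maps $\Delta_i\colon C_*(\widehat M)\to C_*(\widehat M)\otimes C_*(\widehat M)$ of degree $i$. Here $\Delta_0$ is the Alexander--Whitney map,
\[
\partial\Delta_i+\Delta_i\partial=(1+\tau)\Delta_{i-1}\quad(i\ge1),
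\]
and $\Delta_m\sigma=\sigma\otimes\sigma$ for each $m$-simplex $\sigma$. Let $T\colon C_*(\widetilde N)\to C_*(\widehat M)$ induce the transfer. Represent $u$ by a cocycle, and put
\[
c_i=(u\otimes u)\Delta_iT\in C^{2m-i}(N;W),\qquad0\le i\le m.
\]
Then $c_0$ represents $f_!(u\cup u)$, and $\delta c_{i+1}=(1+\tau)c_i$. The cochain $c_m$ takes values in $S$, and $\phi c_m=uT$ represents $f_!u$.

By \eqref{eq:hyp} there are cochains $e_{-1}$ and $e_0$ with $c_0=\delta e_0+(1+\tau)e_{-1}$. Suppose that $i<m$ and $c_i=\delta e_i+(1+\tau)e_{i-1}$. Then
\[
\delta\bigl(c_{i+1}+(1+\tau)e_i\bigr)=(1+\tau)(c_i+\delta e_i)=(1+\tau)^2e_{i-1}=0.
\]
By Theorem \ref{thm:choi}(2), the cocycle $c_{i+1}+(1+\tau)e_i$ equals $\delta e_{i+1}$ for some $e_{i+1}$, and the induction continues. At the last step we obtain the cocycle $c_m+(1+\tau)e_{m-1}$. It takes values in $S$, and $\phi$ maps it to $uT$. Hence $f_!u=0$.

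The second assertion is the case in which $f$ is the identity.
\end{proof}

\subsection{Division by two}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $r=|\chi(N)|$. Theorem \ref{thm:choi}(3), the Bockstein sequence and Nakayama's lemma show that $H=H^m(N;\cO)$ is free of rank $r$, with $H/2H=H^m(N;D)$. Let
\[
L=H^m(M;\cO)/\text{torsion},
\]
a free module of rank $\ell=\dim H^m(M;K)$. We have maps $f^*\colon H\to L$ and $f_!\colon L\to H$ satisfying \eqref{eq:proj}. By (D1), the form induced on $\bar L=L/2L$ is nonsingular.

Take an isotropic subspace of $H^m(M;K)$ of maximal dimension $i$, so that $\alpha(M;K)=\ell-2i$. It meets $L$ in an isotropic direct summand $I$ of rank $i$. Write $\bar I$ and $\bar F$ for the images of $I$ and $f^*H$ in $\bar L$; then $\dim\bar I=i$. For $u\in I$ we have $\lambda_M(u,u)=0$, so Theorem \ref{thm:trace} gives $f_!u\in2H$. By \eqref{eq:proj},
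\begin{equation}\label{eq:orth}
\bar I\perp\bar F .
\end{equation}

Suppose that $d$ is odd. By \eqref{eq:proj}, the subspace $\bar F$ has dimension $r$ and the form on it is nonsingular. Its orthogonal complement is nonsingular of dimension $\ell-r$ and contains the isotropic subspace $\bar I$. Hence $\ell-2i\ge r$.

Now suppose that $d=2k$ with $k$ odd. This time \eqref{eq:proj} shows that $\bar F$ is isotropic. By \eqref{eq:orth}, so is $\bar I+\bar F$. We claim that $f^*$ induces an injection $H/2H\to\bar L/\bar I$. Indeed, let $x\in H$ satisfy $f^*x=u+2y$ with $u\in I$ and $y\in L$, and put $b=\lambda_M(u,y)$. Taking self-intersections and using $\lambda_M(u,u)=0$, we find
\[
2k\,\lambda_N(x,x)=2\bigl(b+(-1)^mb^*\bigr)+4\lambda_M(y,y).
\]
Since $\cO$ has no $2$-torsion, we may divide by $2$ to obtain
\[
\lambda_N(x,x)\equiv b+b^*\pmod{2\cO}.
\]
Theorem \ref{thm:trace} gives $x\in2H$, which proves the claim.

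Thus $\bar I+\bar F$ is an isotropic subspace of dimension $i+r$ in a nonsingular space of dimension $\ell$. Therefore $2(i+r)\le\ell$, that is, $\alpha(M;K)\ge2r$.

If $4\mid d$, the assertion is $2i\le\ell$, which holds by nonsingularity.
\end{proof}

\section{Concluding Discussion}

The ring $K$ cannot treat all degrees. Since $-1$ is a sum of four squares in $\mathbb{Q}_2$, the sum of eight copies of $\lambda_N$ has an isotropic subspace of half its dimension over $K$. For $m\ge2$ this sum is the intersection form of the connected sum of eight copies of $N$, which maps to $N$ with degree $8$. So $\alpha(M;K)$ can vanish when $8\mid d$, and such degrees call for other coefficients. We do not know whether $|\chi(M)|\ge|\chi(N)|$ holds for all maps of degree four between special manifolds, or whether Theorem \ref{thm:intro} remains true when $M$ is only assumed to have a special finite cover.

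\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem{Choi} S. Choi, \emph{Singer vanishing and Gal's conjecture}, preprint (2026), arXiv:2612.19833.

\bibitem{DK} G. Duchamp and D. Krob, \emph{The lower central series of the free partially commutative group}, Semigroup Forum 45 (1992), 385--394.

\bibitem{Gromov} M. Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, Functional Analysis on the Eve of the 21st Century, Vol. II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hughes} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970), 181--188.

\bibitem{JZ} A. Jaikin-Zapirain, \emph{The universality of Hughes-free division rings}, Selecta Math. (N.S.) 27 (2021), Paper No. 74.

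\bibitem{Kneser} H. Kneser, \emph{Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen}, Math. Ann. 103 (1930), 347--358.

\bibitem{Lusztig} G. Lusztig, \emph{Novikov's higher signature and families of elliptic operators}, J. Differential Geom. 7 (1972), 229--256.

\bibitem{PP} S. A. Papadakis and V. Petrotou, \emph{The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.

\bibitem{Springer} T. A. Springer, \emph{Quadratic forms over fields with a discrete valuation I}, Indag. Math. 17 (1955), 352--362.

\bibitem{Steenrod} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. (2) 48 (1947), 290--320.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{West} J. E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk}, Ann. of Math. (2) 106 (1977), 1--18.

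\end{thebibliography}

\end{document}
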